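\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\age}{\mathrm{age}}
\newcommand{\exc}{\mathrm{exc}}
\newcommand{\ALG}{\text{\normalfont\scshape Alg}}
\newcommand{\OPT}{\text{\normalfont\scshape Opt}}
\newcommand{\convoy}{\text{\normalfont\scshape Convoy}}
\newcommand{\rconvoy}{\text{\normalfont\scshape RandomConvoy}}

\title{Online Routing on the Line:\\ Tight Bounds for Many Servers and New Lower Bounds for One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
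\maketitle

\begin{abstract}
In online routing on the line, $k$ unit-speed servers have to visit requests that are released over time.
The goal is to minimize either the makespan ($k$-TSP) or the weighted sum of completion times (the traveling repairperson problem, $k$-TRP).
Since 2006, the competitive ratios of both problems have only been known to lie between $1+\Omega(1/k)$ and $1+O(\log k/k)$.
We close this gap, including the leading constant.
For $k$-TSP, the ratio is $1+(2+o(1))/k$, with or without randomization.
For $k$-TRP, it is $1+(2+o(1))/k$ for deterministic and $1+(1+o(1))/k$ for randomized algorithms.
We also improve the two classical lower bounds for a single repairperson, which date from 2001 and 2003 and were the best known even for general metric spaces.
We raise the deterministic bound from $1+\sqrt2\approx 2.414$ to $2.509$ and the randomized bound from $7/3$ to $1+\sqrt2$.
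\end{abstract}

\section{Introduction}

We consider $k$ servers that start at the origin of the real line at time~$0$ and move at speed at most~$1$.
The input is a finite sequence of requests $r=(t_r,x_r,w_r)$ with release time $t_r\ge0$, position $x_r\in\R$ and weight $w_r>0$.
The \emph{completion time} $C_r$ is the first time, not before $t_r$, at which some server is at $x_r$.
In the \emph{traveling salesperson problem} ($k$-TSP), the cost is the makespan $\max_r C_r$, and no return to the origin is required.
In the \emph{traveling repairperson problem} ($k$-TRP), the cost is $\sum_r w_rC_r$.
An online algorithm sees $r$ only from time $t_r$ on, and it is never told that the sequence has ended.
It is compared to an offline solution that also has $k$ servers and respects the release times, but knows the input in advance.

These are the basic models for dispatching vehicles along a road or a track.
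Bonifaci and Stougie~\cite{BS09} discovered that, on the line, a large fleet almost makes up for not knowing the future: both competitive ratios tend to~$1$ as $k$ grows, which is false already in the Euclidean plane.
Their bounds on the rate of convergence differ by a factor of order $\log k$, and this gap has remained open (cf.~\cite{MS26b}).
We determine the rate exactly, up to lower-order terms.

We write $\ALG(\sigma)$ and $\OPT(\sigma)$ for the costs of an online algorithm and of the offline optimum on a sequence~$\sigma$.
The algorithm is \emph{$\rho$-competitive} if $\ALG(\sigma)\le\rho\,\OPT(\sigma)$ for all $\sigma$.
For a randomized algorithm, $\ALG(\sigma)$ is the expected cost, and $\sigma$ does not depend on the random choices.
The deterministic (randomized) \emph{competitive ratio} of a problem is the infimum of the values $\rho$ attained by deterministic (randomized) algorithms.

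No server can be at $x_r$ before time $|x_r|$.
An online algorithm may therefore ignore $r$ until then without changing the optimum, and we assume $t_r\ge|x_r|$ throughout.
We also assume $t_r>0$, because a request at the origin at time $0$ costs nothing.
We call $r$ \emph{pending} at time $t$ if $t_r\le t<C_r$, and we denote the position of a server at time $t$ by $\pos(t)$.

\paragraph*{Our results}

Our first observation is that the logarithmic factor can be removed by a schedule that does not look at the requests at all.

\begin{theorem}\label{thm:oblivious}
For $k\ge7$, there are $k$ fixed trajectories that serve every request $r$ by time $(1+9/k+O(k^{-2}))\,t_r$.
In particular, they are $(1+O(1/k))$-competitive for $k$-TSP and $k$-TRP on the line.
\end{theorem}

The optimal constant needs more care.
A server that patrols its own territory wastes time after every turn, because it crosses ground that it has just seen.
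Our algorithm $\convoy$ instead moves long rows of equally spaced servers in a common direction, at speeds tuned so that the spacing grows linearly with time.
Such a row must turn occasionally to stay in its region, and a turn can double the waiting time of a pending request.
We use a potential function to show that a moment at which turning is almost free always comes soon enough.
Together with matching lower bounds, this gives our main result.

\begin{theorem}\label{thm:main}
Up to an additive error of $O(k^{-4/3})$, the competitive ratios on the line are as follows.
\begin{center}\normalfont
\begin{tabular}{l|cc}
 & deterministic & randomized\\ \hline
$k$-TSP & $1+2/k$ & $1+2/k$\\
$k$-TRP & $1+2/k$ & $1+1/k$
\end{tabular}
\end{center}
\end{theorem}

We then turn to a single repairperson.
The best lower bounds known so far, for the line and for general metric spaces, are $1+\sqrt2$ for deterministic algorithms~\cite{FS01} and $7/3$ for randomized algorithms~\cite{KPPS03}.
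We improve both.
Let $\alpha^*\approx0.5092$ be the unique solution of $\ln(1/\alpha)=2\alpha/(1+\alpha)$ in $(0,1)$.

\begin{theorem}\label{thm:single}
The competitive ratio of $1$-TRP on the line is at least $2+\alpha^*>2.509$ for deterministic algorithms and at least $1+\sqrt2$ for randomized algorithms.
Both bounds hold for unit weights.
\end{theorem}

The deterministic bound rests on an adaptive stream of requests that makes a return to the origin too expensive at every moment, while a few old requests at the origin make a return necessary.
Theorem~\ref{thm:single} does not determine the ratios for one server: the best upper bounds in the literature are $3.877$ (deterministic) and $2.821$ (randomized).

\paragraph*{Related work}

For $k$-TSP and $k$-TRP on the line, Bonifaci and Stougie~\cite{BS09} gave $(1+O(\log k/k))$-competitive algorithms and a randomized lower bound of $1+1/(2k)$.
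Fink et al.~\cite{FKW09} raised the lower bound for $k$-TRP to $1+1/(2k-1)$.
Very recently, Maharjan and Sharma~\cite{MS26b} matched the upper bound for $k$-TRP with a simpler schedule and improved it for $k=4$, both under restrictions on the input.

Online $1$-TRP was introduced by Feuerstein and Stougie~\cite{FS01}, who gave a $9$-competitive algorithm for the line.
A series of improvements~\cite{KPPS03,BL19,HJ18} led to the deterministic ratio $4$ and the randomized ratio $2.821$ of Bienkowski et al.~\cite{BKL21}, and then to the deterministic ratio $3.877$ of Maharjan and Sharma~\cite{MS26a}.
These three bounds hold in general metric spaces.
Guragain and Sharma~\cite{GS26} state a lower bound of~$3$, but their argument concerns the ratio of an individual request.
It does not bound the ratio of the total costs, for which the later paper~\cite{MS26a} again lists $1+\sqrt2$ as the best lower bound.
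Online $1$-TSP goes back to Ausiello et al.~\cite{AFLST01}, and its deterministic ratio on the line is known to be about $2.04$~\cite{B20}.

Several of our tools are known.
Servers that leave the origin at different constant speeds appear in~\cite{BS09}.
Lipmann~\cite{L03} keeps a server within distance $\alpha t$ of the origin at time $t$.
For $1$-TSP on the half-line, Balig\'acs et al.~\cite{BDT26} combine such a restriction with movement before the first request and with a test of whether a detour is affordable.
Our lower bounds use the device of repeating a request just after it has been served~\cite{AFLST01} and the threat of a very heavy request on the far side of the origin~\cite{FS01}.

\section{Warm-up: ignoring the requests}\label{sec:warmup}

All of our upper bounds rely on the following estimate of the optimum, which holds because no request is served before its release.

\begin{observation}\label{obs:opt}
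We have $\OPT\ge\max_r t_r$ for $k$-TSP and $\OPT\ge\sum_r w_rt_r$ for $k$-TRP.
\end{observation}

A server of constant velocity covers new ground quickly if it is fast.
Only the slow ones need help, which they get from servers that bounce between them.

\begin{proof}[Proof of Theorem~\ref{thm:oblivious}]
Let $n=2\lfloor(k-1)/6\rfloor$, so that $n$ is even and $3n+1\le k$.
For each $i\in\{-n,\dots,n\}$, one server moves at constant velocity $i/n$.
For each integer $i$ with $-n/2\le i<n/2$, one further server bounces at unit speed between the servers $i$ and $i+1$.
(As in linear search, its turning times accumulate at~$0$.)
We show that a request released at time $t$ at position $x$ is served by time $t'=(1+1/n)(1+2/n)\,t$.
By symmetry, let $x\ge0$, and set $i=\lfloor nx/t\rfloor$.

If $i\ge n/2$, server $i$ reaches $x$ at time $nx/i\in[t,(1+2/n)t]$.
Otherwise, let $a=i/n$ and $b=(i+1)/n\le1/2$.
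A trip of the bouncing server from server $i$ to server $i+1$ multiplies the current time by $(1-a)/(1-b)\le1+2/n$.
The trip back multiplies it by $(1+b)/(1+a)\le1+1/n$.
Hence the bouncing server meets both of its neighbors during $[t,t']$.
If $x$ stays between the two neighbors during this interval, the bouncing server passes $x$.
If not, one of the neighbors passes $x$.
The competitive ratio follows from Observation~\ref{obs:opt}.
\end{proof}

\section{Tight bounds for many servers}\label{sec:many}

This section contains the proof of Theorem~\ref{thm:main}.
We first define the algorithms, then analyze them, and finally prove that they are optimal.

\subsection{The algorithm \textsc{Convoy}}

We use the parameters
\begin{gather*}
N=\lceil k^{1/3}\rceil,\qquad g=3N+3,\qquad m=\lceil k^{2/3}\rceil,\\
\delta=\frac{2m+1}{(m-g)(k-14m-1)},\qquad c=1-2m\delta,\qquad \lambda=\frac{\delta}{1-4m\delta}.
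\end{gather*}
We may assume that $k$ is large enough that $g<m$ and $0<4m\delta\le1/3$.
Then $\lambda\le3\delta/2\le1/8$, and
\begin{equation}\label{eq:lambda}
\lambda=\frac2k+O(k^{-4/3}).
\end{equation}
We measure time on the logarithmic clock $\tau=(\ln t)/\lambda$ and call one unit of this clock a \emph{lap}.
In this subsection and the next, a prime denotes the derivative with respect to $\tau$.
The \emph{delay} $f_r$ of a request is the number of laps for which it is pending, so that $C_r=e^{\lambda f_r}t_r$.

\paragraph*{The fleet}
There are $12m$ \emph{escorts}, which move at the constant velocities $\pm(1-i\delta/2)$ for $i=1,\dots,6m$.
Let $h=(m-g)\delta$.
For each integer multiple $a$ of $2h$ with $|a|<c$, there is a \emph{convoy} of $2m+1$ servers with \emph{nominal velocity} $a$.
In total, we use at most $12m+(2m+1)(1/h+1)=k$ servers.

A request with $|x_r|/t_r>1-3m\delta$ is assigned to the escorts.
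Any other request is assigned to a convoy with $|x_r/t_r-a|\le h$, which exists because $1-3m\delta+h<c$.
We regard a request as served only when one of the servers it is assigned to visits it.
This can only overestimate its completion time.

\begin{observation}\label{obs:escort}
Every request assigned to the escorts has delay at most $1/2$.
\end{observation}
\begin{proof}
On the side of $x_r$, some escort has a speed $v\ge1-3m\delta$ with $v\le|x_r|/t_r\le v+\delta/2$.
It arrives at time $|x_r|/v$, which lies between $t_r$ and $(1+\lambda/2)t_r\le e^{\lambda/2}t_r$.
\end{proof}

\paragraph*{The movement of a convoy}
The convoys act independently.
From now on, we fix one of them and consider only its requests.
Its state consists of an \emph{offset} $z$ and a \emph{direction} $d\in\{-1,+1\}$.
Its servers are located at
\[
\pos_i(t)=\bigl(a+\delta(i+z)\bigr)\,t,\qquad i=-m,\dots,m.
\]
To \emph{move in direction $d$} means to change the offset at the rate
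\begin{equation}\label{eq:offset}
z'=\frac\lambda\delta\,(dc-a).
\end{equation}
Since $|a|<c<1$ and $\lambda/\delta\le3/2$, we have $0<d\cdot z'\le3$.

The \emph{relative position} of a request $r$ is
\[
\varphi_r=\frac{x_r/t-a}{\delta}-z,
\]
so that server $i$ is at $x_r$ exactly when $\varphi_r=i$.
For a pending request, we let $b_r$ be the fractional part of $-d\varphi_r$.
This is the distance from $r$ to the adjacent server that is moving away from it, in units of the current spacing.

\begin{lemma}\label{lem:motion}
As long as $|z|\le g$, the following holds for a convoy moving in direction $d$.
\begin{enumerate}[label=\roman*),topsep=2pt,itemsep=0pt]
\item All of its servers have speed at most $1$.
\item A pending request has $0<b_r<1$ and $b_r'\ge1$. It is served when $b_r$ reaches $1$.
\item A change of direction replaces $b_r$ by $1-b_r$.
\end{enumerate}
\end{lemma}
\begin{proof}
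By \eqref{eq:offset}, the velocity of server $i$ is $a+\delta(i+z)+\delta z'/\lambda=dc+\delta(i+z)$.
Its absolute value is at most $c+2m\delta=1$.

At its release, a request satisfies $|\varphi_r|\le h/\delta+g=m$.
Therefore it is served as soon as $\varphi_r$ is an integer, and until then $\varphi_r$ stays between two consecutive integers in $[-m,m]$.
In particular, $|x_r/t-a|=\delta|\varphi_r+z|\le2m\delta$ while $r$ is pending.
With $(x_r/t)'=-\lambda x_r/t$, we get
\[
b_r'=-d\varphi_r'=\frac\lambda\delta\Bigl(c+d\Bigl(\frac{x_r}{t}-a\Bigr)\Bigr)\ge\frac\lambda\delta(1-4m\delta)=1.
\]
The last statement holds because $\varphi_r$ is not an integer.
\end{proof}

\paragraph*{When to turn}
By Lemma~\ref{lem:motion}, a request has delay at most $1$ unless the convoy turns while it is pending.
Let $\age_r$ be the number of laps since the release of $r$.
If the convoy turns now and keeps the new direction for a lap, the delay of a pending request is at most $\age_r+b_r$, where $b_r$ refers to the old direction.
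With $\omega_r=w_rt_r$, we define the \emph{excess} of a turn and a \emph{potential} by
\[
\exc(\tau)=\sum_{r\text{ pending}}\omega_r(\age_r+b_r-1),\qquad
\Psi(\tau)=\sum_{r\text{ pending}}\omega_r\,\age_r\,(1-b_r).
\]

\begin{definition}[$\convoy$]\label{def:convoy}
The convoy keeps $z=0$ until its first request is released.
It then sets $d=+1$ and repeats the following phase.
\begin{enumerate}[topsep=2pt,itemsep=0pt]
\item Move in direction $d$ until at least one lap has passed and $d\cdot z\ge0$. Let $\tau_0$ be the current clock value.
\item Keep moving in direction $d$ until the first clock value $\tau\ge\tau_0$ at which a turn is permitted.
\begin{itemize}[topsep=0pt,itemsep=0pt]
\item For $k$-TSP, a turn is permitted if a request is released at $\tau$ or no request is pending.
\item For $k$-TRP, a turn is permitted if $\exc(\tau)\le\Psi(\tau_0)/N$.
\end{itemize}
\item Turn, i.e., replace $d$ by $-d$.
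\end{enumerate}
\end{definition}

Before the first request, the speeds are $|a+\delta i|\le1$.
We call the time spent in the second step the \emph{window} of the phase.
In a window, the excess is right-continuous, and it does not decrease between consecutive releases or completions.
For both rules, it therefore suffices to test the condition at $\tau_0$ and at these finitely many events.

The randomized algorithm uses the same fleet, but turns at predetermined times.

\begin{definition}[$\rconvoy$]\label{def:random}
Let $\zeta$ be a periodic function that alternately rises from $1-g$ to $g-1$ and falls back, with the two slopes given by \eqref{eq:offset}.
Choose $U$ uniformly from $[0,1]$ and, independently, $\Theta$ uniformly from one period of $\zeta$.
At all times $t>0$, the convoy has offset $z=U+\zeta(\tau+\Theta)$.
\end{definition}

\subsection{Upper bounds for the competitive ratio of \textsc{Convoy}}

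The key step is to show that a convoy never has to wait long for permission to turn.
This keeps it close enough to its requests for Lemma~\ref{lem:motion} to apply.

\begin{lemma}\label{lem:window}
In both versions of $\convoy$, every window lasts at most $N$ laps, and $|z|\le g$ holds at all times.
\end{lemma}
\begin{proof}
We show by induction that every phase starts with $-g\le d\cdot z\le0$.
This is true for the first phase.
During a phase, $d\cdot z$ increases by at most $3$ per lap, so the window starts with $0\le d\cdot z\le3$.
Hence $|z|\le 3+3N=g$ holds from the start of the phase until the turn or until $\tau_0+N$, whichever comes first, and Lemma~\ref{lem:motion} applies in this period.
It remains to show that a turn is permitted at some point of $[\tau_0,\tau_0+N]$.
The phase then ends with $0\le d\cdot z\le g$, as the induction requires.

For $k$-TSP, either a request is released during the first lap of the window, or no request is pending at the end of this lap.

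For $k$-TRP, suppose that no turn is permitted in $[\tau_0,\tau_0+N]$.
The term of a request in $\Psi$ is nonnegative, equals $0$ at its release, and tends to $0$ at its completion.
Thus $\Psi$ is nonnegative and continuous on this interval.
Between releases and completions, $b_r'\ge1$ gives
\[
\Psi'=\sum_{r\text{ pending}}\omega_r\bigl(1-b_r-\age_r\,b_r'\bigr)\le-\exc<-\frac{\Psi(\tau_0)}{N}.
\]
Integrating yields $\Psi(\tau_0+N)<0$, a contradiction.
\end{proof}

The bound for the makespan follows directly.

\begin{lemma}\label{lem:ub-tsp}
$\convoy$ is $(1+2/k+O(k^{-4/3}))$-competitive for $k$-TSP.
\end{lemma}
\begin{proof}
After the last release of one of its requests, a convoy does not turn while a request is pending.
By Lemmas~\ref{lem:motion} and~\ref{lem:window}, it finishes within one lap of this release.
Together with Observations~\ref{obs:escort} and~\ref{obs:opt}, the makespan is at most $e^\lambda\max_rt_r\le e^\lambda\OPT$.
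The claim follows from \eqref{eq:lambda}.
\end{proof}

For the sum of completion times, we use that $e^y\le1+y+y^2$ for $0\le y\le1$.
If all delays are at most $2$, this gives
\begin{equation}\label{eq:linearize}
\sum_r w_rC_r=\sum_r\omega_re^{\lambda f_r}\le(1+4\lambda^2)\sum_r\omega_r+\lambda\sum_r\omega_rf_r .
\end{equation}
Since $\OPT\ge\sum_r\omega_r$, it suffices to bound the weighted average of the delays.

\begin{lemma}\label{lem:ub-trp}
$\convoy$ is $(1+2/k+O(k^{-4/3}))$-competitive for $k$-TRP.
\end{lemma}
\begin{proof}
Consider the requests of one convoy.
A request that is pending at the start of a phase is served within one lap, before the window opens.
This has two consequences.

First, a request is pending at no more than one turn.
If there is such a turn, then $f_r\le1+(\age_r+b_r-1)\le2$, where the values are taken at that turn.
Otherwise, $f_r\le1$.
By the turning rule,
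\[
\sum_r\omega_rf_r\le\sum_r\omega_r+\sum_{\text{turns }\tau}\exc(\tau)\le\sum_r\omega_r+\frac1N\sum_{\text{phases}}\Psi(\tau_0).
\]
Second, a request contributes to $\Psi(\tau_0)$ only for the phase in which it was released.
Its age at $\tau_0$ is then at most $1$, so it contributes at most $\omega_r$.
We conclude that $\sum_r\omega_rf_r\le(1+1/N)\sum_r\omega_r$.

By Observation~\ref{obs:escort}, the same bound holds for the escorts.
By \eqref{eq:linearize}, the competitive ratio is thus at most $1+(1+1/N)\lambda+4\lambda^2=1+2/k+O(k^{-4/3})$.
\end{proof}

A random offset halves the average delay.

\begin{lemma}\label{lem:ub-rand}
$\rconvoy$ is $(1+1/k+O(k^{-4/3}))$-competitive for $k$-TRP.
\end{lemma}
\begin{proof}
We always have $|z|\le g$, so Lemma~\ref{lem:motion} applies.
Consecutive turns are at least $2(g-1)/3\ge2N$ laps apart, and hence all delays are at most $2$.

Fix a request $r$ of a convoy.
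By the choice of $\Theta$, the convoy turns within one lap from the release of $r$ with probability at most $1/(2N)$.
Condition on a value of $\Theta$ for which it does not.
Then $f_r\le1-b_r$, where $b_r$ is taken at the release, and $b_r$ is uniform in $[0,1)$ by the choice of $U$.
Therefore $\E[f_r]\le1/2+1/N$.
By Observation~\ref{obs:escort}, this also holds for the requests of the escorts.
Taking expectations in \eqref{eq:linearize} bounds the ratio by $1+(1/2+1/N)\lambda+4\lambda^2=1+1/k+O(k^{-4/3})$.
\end{proof}

\subsection{Matching lower bounds}

The offline optimum can gather all of its servers in a short interval, whereas an online algorithm has to spread them over the entire reachable range.
Let $k\ge64$ and
\[
\ell=k^{-1/3},\qquad H=k^{-2/3},\qquad \Delta=\ell/k=k^{-4/3}.
\]
For $y\in[-1,1-\ell]$, we call the $k$ points $y+\Delta,y+2\Delta,\dots,y+\ell$ \emph{sites}.
All requests in this subsection have unit weight and are released at sites, not before time $1$.
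The optimum has a server on each site from time $1$ on, and so it serves every request at its release.

Fix an online algorithm, and let $K$ be the number of its servers in $[y-H,y+\ell+H]$ at time~$1$.
The positions at time $1$ do not depend on $y$.
For uniformly random $y$, we therefore have
\begin{equation}\label{eq:Kbar}
\E[K]\le\bar K:=\frac{k(\ell+2H)}{2-\ell}=\frac{k\ell}{2}\bigl(1+O(k^{-1/3})\bigr).
\end{equation}

\begin{observation}\label{obs:throughput}
Let $0\le f\le H$.
If any two requests at the same site are served at least $\Delta$ time units apart, then at most $K(f/\Delta+1)$ requests are served by time $1+f$.
\end{observation}
\begin{proof}
At most $K$ servers can reach a site by time $1+H$, and each of them needs time at least $\Delta$ between two requests.
\end{proof}

For randomized algorithms, a single batch of requests suffices.

\begin{lemma}\label{lem:lb-rand}
The randomized competitive ratio is at least $1+2/k-O(k^{-4/3})$ for $k$-TSP and at least $1+1/k-O(k^{-4/3})$ for $k$-TRP.
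\end{lemma}
\begin{proof}
Choose $y$ uniformly at random and release one request at each site at time $1$.
The optimum does not depend on $y$, so it suffices to bound the online cost in expectation over both $y$ and the random choices of the algorithm.

For $k$-TSP, we have $\OPT=1$.
Let $1+F$ be the online makespan.
If $F\le H$, Observation~\ref{obs:throughput} gives $k\le K(F/\Delta+1)$, and by convexity of $K\mapsto1/K$,
\[
F\ge\frac{\ell}{K}-\Delta\ge\frac{2\ell}{\bar K}-\frac{\ell K}{\bar K^2}-\Delta .
\]
If $F>H$, then $F$ also exceeds the right-hand side, because $2\ell/\bar K\le4/k\le H$.
By \eqref{eq:Kbar}, we obtain $\E[F]\ge\ell/\bar K-\Delta=2/k-O(k^{-4/3})$.

For $k$-TRP, we have $\OPT=k$.
By Observation~\ref{obs:throughput}, the fraction of the requests that are pending at time $1+f\le1+H$ is at least $1-K(f/\ell+1/k)$.
Hence the average of $C_r-1$ over all requests has expectation at least
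\[
\int_0^{2/k}\Bigl(1-\bar K\Bigl(\frac f\ell+\frac1k\Bigr)\Bigr)\,\mathrm df=\frac2k-\frac{2\bar K(1+\ell)}{k^2\ell}=\frac1k-O(k^{-4/3}).\qedhere
\]
\end{proof}

Against a deterministic algorithm, we can keep almost all sites occupied for a long time, which doubles the average waiting time.

\begin{lemma}\label{lem:lb-det}
The deterministic competitive ratio of $k$-TRP is at least $1+2/k-O(k^{-4/3})$.
\end{lemma}
\begin{proof}
By \eqref{eq:Kbar}, we can fix $y$ with $K\le\bar K$.
Release one request at each site at time $1$.
Whenever a request is served at a time $t\le1+H$, release a new one at the same site at time $t+\Delta$.
Let $n$ be the number of requests served by time $1+H$, so that there are $k+n$ requests in total.
By Observation~\ref{obs:throughput},
\[
n\le\bar K(H/\Delta+1)=\tfrac12k^{4/3}\bigl(1+O(k^{-1/3})\bigr).
\]
During $[1,1+H]$, each site has a pending request, except for $\Delta$ time units after each completion at this site.
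Therefore,
\[
\ALG-\OPT=\sum_r(C_r-t_r)\ge kH-n\Delta=k^{1/3}-O(1).
\]
On the other hand, $\OPT\le(k+n)(1+H+\Delta)\le\frac12k^{4/3}(1+O(k^{-1/3}))$.
Dividing the two bounds proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both entries for $k$-TSP follow from Lemmas~\ref{lem:ub-tsp} and~\ref{lem:lb-rand}.
For $k$-TRP, the deterministic entry follows from Lemmas~\ref{lem:ub-trp} and~\ref{lem:lb-det}, and the randomized entry from Lemmas~\ref{lem:ub-rand} and~\ref{lem:lb-rand}.
\end{proof}

\section{Lower bounds for a single repairperson}\label{sec:single}

We now let $k=1$ and prove Theorem~\ref{thm:single}.
All weights in this section are integers.
A request of weight $M$ can be replaced by $M$ identical requests of weight $1$, so the bounds also hold for unit weights.

\subsection{Randomized algorithms}

We release requests of rapidly growing weight on alternating sides of the origin.
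A server can be early for one of them only if it was off schedule by much more for the previous one.
Over a long sequence, this leaves nothing to gain from randomization.

\begin{lemma}\label{lem:single-rand}
If a randomized algorithm for $1$-TRP on the line is $\rho$-competitive, then $\rho\ge1+\sqrt2$.
\end{lemma}
\begin{proof}
Let $\gamma=1+\sqrt2$, so that $2+1/\gamma=\gamma$.
For integers $n,M\ge2$ and $i=1,\dots,n$, let $r_i=(\gamma^i,(-\gamma)^i,M^i)$ and $\sigma_i=(r_1,\dots,r_i)$.
An offline server can serve $r_i$ at time $\gamma^i$ and all other requests of $\sigma_i$ by time $3\gamma^i$.
Hence $\OPT(\sigma_i)\le(1+3/(M-1))M^i\gamma^i$.

Run the algorithm on each of $\sigma_1,\dots,\sigma_n$ with the same random choices.
Let $T_i$ be the completion time of $r_i$ in the run on $\sigma_i$, and let $X_i=T_i/\gamma^i-\gamma$.
Since $M^i\,\E[T_i]\le\rho\,\OPT(\sigma_i)$, we have
\begin{equation}\label{eq:Xupper}
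\E[X_i]\le\rho\Bigl(1+\frac3{M-1}\Bigr)-\gamma .
\end{equation}

In the run on $\sigma_i$, the distance of the server from $(-\gamma)^i$ at time $\gamma^{i+1}$ is at most $|T_i-\gamma^{i+1}|=\gamma^i|X_i|$.
The run on $\sigma_{i+1}$ is identical up to this time, and the positions of $r_i$ and $r_{i+1}$ are $\gamma^i+\gamma^{i+1}$ apart.
Thus $T_{i+1}\ge2\gamma^{i+1}+\gamma^i-\gamma^i|X_i|$, which means
\[
X_{i+1}\ge-|X_i|/\gamma\ge-|X_i|/2 .
\]
Moreover, $X_1\ge1-\gamma=-\sqrt2$.
Let $A=\sum_i\max\{X_i,0\}$ and $B=\sum_i\max\{-X_i,0\}$.
The last two inequalities give $B\le\sqrt2+(A+B)/2$, and so $\sum_iX_i=A-B\ge-2\sqrt2$ for every outcome of the random choices.
With \eqref{eq:Xupper}, it follows that $\rho(1+3/(M-1))\ge\gamma-2\sqrt2/n$.
We let $n$ and $M$ tend to infinity.
\end{proof}

\subsection{Deterministic algorithms}

The function $\ln(1/\alpha)-2\alpha/(1+\alpha)$ is strictly decreasing on $(0,1)$, and $\alpha^*$ is its zero.
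At $\alpha=0.509$, its first term is larger than $0.6753$ and its second term is smaller than $0.6747$, so $\alpha^*>0.509$.
We fix $\alpha\in(0,\alpha^*)$ and suppose, for a contradiction, that a deterministic algorithm $\ALG$ is $\rho$-competitive for $\rho=2+\alpha<3$.

We start with the argument of Feuerstein and Stougie~\cite{FS01} that the server cannot be far from the origin.

\begin{lemma}\label{lem:cone}
On every request sequence, the server of $\ALG$ satisfies $|\pos(t)|\le\alpha t$ for all $t$.
\end{lemma}
\begin{proof}
By symmetry, let $\pos(t)\ge0$.
Delete all requests released after time $t$, let $W$ be the weight of the remaining ones, and add the request $(t,-t,M)$.
This does not change $\pos(t)$.
An offline server can serve the new request at time $t$ and all others by time $3t$.
Hence $M(2t+\pos(t))\le(2+\alpha)(Mt+3tW)$, and the claim follows for $M\to\infty$.
\end{proof}

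It is convenient to describe the trajectory by
\[
u(t)=t-\pos(t)\qquad\text{and}\qquad v(t)=t+\pos(t).
\]
Both functions are continuous and nondecreasing.
When the server is to the right of the origin, $v(t)$ is the earliest time at which it can be back there.
With $q=(1+\alpha)/(1-\alpha)$, Lemma~\ref{lem:cone} gives
\begin{equation}\label{eq:uv}
(1-\alpha)t\le v(t)\le(1+\alpha)t\qquad\text{and}\qquad v(t)/q\le u(t)\le q\,v(t).
\end{equation}

Next, we fix the constants of the construction.
For a positive integer $n$, let $\beta=\alpha^{-1/n}$ and $S=\sum_{i\ge0}\beta^{-i}$.
Then $S=1+1/(\beta-1)\le1+n/\ln(1/\alpha)$.
Because $\alpha<\alpha^*$, we have $2\alpha/(1+\alpha)<\ln(1/\alpha)$, so we can choose $n$ large enough that
\begin{equation}\label{eq:n}
n-\frac{2\alpha}{1+\alpha}\,S\ge10 .
\end{equation}
Let $D=\lceil3(qS+3)\rceil$.
We choose times $0=s_0<s_1<\dots<s_D$, one after the other, such that $s_1\ge nq/\alpha$ and, for $i=1,\dots,D$,
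\begin{equation}\label{eq:s}
\bigl(\log_\beta(2T)+1+D\bigr)\,s_{i-1}\le T\qquad\text{for all }T\ge s_i .
\end{equation}

\begin{definition}[Stream and reminders]\label{def:adversary}
The adversary releases two kinds of requests, all of weight~$1$.
\begin{enumerate}[topsep=2pt,itemsep=0pt]
\item For $j=0,1,2,\dots$, let $t_j$ be the first time at which $v(t_j)=\beta^j$. The \emph{stream request} $r_j$ is released at time $t_j$ at position $t_j$.
\item For $i=1,\dots,D$, a \emph{reminder} is released at time $s_i$ at the origin.
\end{enumerate}
\end{definition}

By \eqref{eq:uv}, every $t_j$ exists, and only finitely many requests are released in any bounded time interval.
Note that the stream pauses while the server moves left at full speed.
We write $u_j=u(t_j)$ and $v_j=\beta^j$, so that $t_j=(u_j+v_j)/2$.

For $T\ge s_1$, let $\sigma_{\le T}$ be the finite sequence of all requests released up to time $T$.
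On $\sigma_{\le T}$, the server follows the same trajectory until time $T$ as it does against the adversary.
Let $J=J(T)$ be the largest index with $t_J\le T$, which exists because $v(T)\ge(1-\alpha)s_1\ge1$.
Since $v_J\le v(T)\le2T$, we have
\begin{equation}\label{eq:J}
J\le\log_\beta(2T)\qquad\text{and}\qquad\sum_{j=0}^Jv_j\le S\,v(T).
\end{equation}

The reminders are so far apart in time that all but the latest one are almost free for the optimum.

\begin{lemma}\label{lem:opt-single}
For every $T\ge s_1$, we have $\OPT(\sigma_{\le T})\le\sum_{j=0}^Jt_j+3T$.
\end{lemma}
\begin{proof}
Let $i$ be the largest index with $s_i\le T$.
The offline server waits at the origin until time $s_{i-1}$, then moves to position $T$ and back at full speed.
It serves the first $i-1$ reminders by time $s_{i-1}$, each $r_j$ at time $s_{i-1}+t_j$, and the last reminder at time $s_{i-1}+2T$.
The total cost is at most $\sum_{j=0}^Jt_j+(J+1+D)s_{i-1}+2T$.
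By \eqref{eq:J} and \eqref{eq:s}, the middle term is at most $T$.
\end{proof}

The core of the proof is that the stream requests alone are too expensive whenever the online server is at the origin, no matter how it got there.

\begin{lemma}\label{lem:return}
If $T\ge s_1$ and $\pos(T)=0$, then $\ALG(\sigma_{\le T})\ge\rho\sum_{j=0}^Jt_j+9T$.
\end{lemma}
\begin{proof}
We have $u(T)=v(T)=T\ge1/\alpha=\beta^n$, and hence $J\ge n$.
Let $C_j$ be the completion time of $r_j$ in the run on $\sigma_{\le T}$.
We claim that
\begin{equation}\label{eq:wait}
C_j-t_j\ge
\begin{cases}
u_{j+n}&\text{if }0\le j\le J-n,\\
T&\text{if }J-n<j\le J.
\end{cases}
\end{equation}
If $C_j>T$, the server has to travel from the origin to position $t_j$ after time $T$, so $C_j-t_j\ge T$.
This suffices in both cases, because $T=u(T)\ge u_i$ for all $i\le J$.
Now let $C_j\le T$.
Since $\pos(C_j)=t_j$, Lemma~\ref{lem:cone} gives $C_j\ge t_j/\alpha$, and \eqref{eq:uv} yields
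\[
v(C_j)=C_j+t_j\ge\frac{(1+\alpha)t_j}{\alpha}\ge\frac{v_j}{\alpha}=v_{j+n}.
\]
Therefore $t_{j+n}\le C_j\le T$.
It follows that $j\le J-n$ and $C_j-t_j=u(C_j)\ge u_{j+n}$, which proves \eqref{eq:wait}.

By \eqref{eq:uv}, we have $\sum_{j=0}^{n-1}u_j\le nq/\alpha\le T$.
Summing \eqref{eq:wait} over all $j$ thus gives
\[
\sum_{j=0}^J(C_j-t_j)\ge\sum_{j=n}^Ju_j+nT\ge\sum_{j=0}^Ju_j+(n-1)T .
\]
We subtract $(\rho-1)t_j=\frac{1+\alpha}{2}(u_j+v_j)$ for every $j$ and obtain
\begin{align*}
\sum_{j=0}^J(C_j-\rho t_j)
&\ge(n-1)T+\sum_{j=0}^J\Bigl(\frac{1-\alpha}{2}\,u_j-\frac{1+\alpha}{2}\,v_j\Bigr)\\
&\ge(n-1)T-\frac{2\alpha}{1+\alpha}\sum_{j=0}^Jv_j &&\text{as }u_j\ge v_j/q\\
&\ge\Bigl(n-1-\frac{2\alpha}{1+\alpha}\,S\Bigr)T &&\text{by \eqref{eq:J} and }v(T)=T\\
&\ge9T &&\text{by \eqref{eq:n}}.\qedhere
\end{align*}
\end{proof}

It remains to observe that the server cannot stay away from the origin forever.

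\begin{proof}[Proof of Theorem~\ref{thm:single}]
The randomized bound is Lemma~\ref{lem:single-rand}.
For the deterministic bound, suppose first that $\pos(T)=0$ for some $T\in[s_1,s_D]$.
Since $\rho<3$, Lemmas~\ref{lem:return} and~\ref{lem:opt-single} give
\[
\ALG(\sigma_{\le T})\ge\rho\sum_{j=0}^Jt_j+9T>\rho\Bigl(\sum_{j=0}^Jt_j+3T\Bigr)\ge\rho\,\OPT(\sigma_{\le T}).
\]
Otherwise, all $D$ reminders are pending at time $T=s_D$, and so $\ALG(\sigma_{\le T})\ge DT$.
By \eqref{eq:uv} and \eqref{eq:J}, we have $\sum_{j=0}^Jt_j\le S\,v(T)/(1-\alpha)\le qST$.
With Lemma~\ref{lem:opt-single} and the choice of $D$, this gives
\[
\ALG(\sigma_{\le T})\ge3(qS+3)T\ge3\,\OPT(\sigma_{\le T})>\rho\,\OPT(\sigma_{\le T}).
\]
Both cases contradict the assumption that $\ALG$ is $(2+\alpha)$-competitive.
As $\alpha\in(0,\alpha^*)$ was arbitrary, the deterministic competitive ratio is at least $2+\alpha^*$.
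\end{proof}

\section*{Disclosure of AI usage}
The proofs and the text of this paper were produced by an AI system.

\end{document}
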